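\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conv}[thm]{Convention}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\nbd}[2]{\mathcal{N}_{#2}(#1)}
\newcommand{\cangle}{\overline{\angle}}
\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Isolated flats and relative thinness]{Isolated flats, thin triangles and fellow travelling: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F67, 20F65}
\keywords{Nonpositive curvature, isolated flats, transition points, quasigeodesics}

\begin{abstract}
Hruska proved that three conditions on a proper, cocompact piecewise Euclidean $\CAT(0)$ $2$--complex are equivalent: its flats are isolated, its triangles are thin relative to flats, and its quasigeodesics fellow travel relative to flats. We give a short proof that uses only textbook $\CAT(0)$ geometry, with no disc diagrams and no asymptotic cones. A compactness argument in the visual boundary shows that the transition points of geodesics satisfy the usual thin triangles condition. Both relative properties follow from this condition and a companion statement about projections to flats.
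\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In a $\delta$--hyperbolic space, triangles are thin and quasigeodesics stay close to geodesics \cite{Gromov87}. A single flat plane destroys both properties. Hruska showed that in a $\CAT(0)$ $2$--complex each of them survives ``relative to flats'' exactly when distinct flats cannot run close together for long.

\begin{thm}[{Hruska \cite[Theorem~1.1]{Hruska04}}]\label{thm:Main}
For a proper, cocompact piecewise Euclidean $\CAT(0)$ $2$--complex, the following properties are equivalent:
\begin{enumerate}
\item the Isolated Flats Property;
\item the Relatively Thin Triangle Property;
\item the Relative Fellow Traveller Property.
\end{enumerate}
\end{thm}

The three properties are recalled in Definitions \ref{def:IFP}, \ref{def:RTT} and~\ref{def:RFTP}. The purpose of this article is to give a short proof of the whole theorem. The only results we quote are the general facts from \cite{BH99} listed in Section~\ref{sec:CAT0}. None of them concerns isolated flats or relative hyperbolicity.

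\subsection{The idea of the proof}

The difficult implications are $(1)\Rightarrow(2)$ and $(1)\Rightarrow(3)$. Suppose that flats are isolated. Delete from a geodesic $[x,y]$ every point lying well inside a stretch that follows a flat, and call the remaining set $T(x,y)$. We show that, for a uniform constant~$\delta$,
\begin{equation}\label{eq:Rips}
   T(x,y) \subseteq \mathcal{N}_\delta\bigl( T(x,z) \cup T(z,y) \bigr). \tag{$*$}
\end{equation}

To see why, call two points at infinity equivalent if they coincide or lie in the boundary of one flat. If $T(x_n,y_n)$ leaves every bounded set, then the limits of $x_n$ and $y_n$ turn out to be equivalent. Now view a sequence of worse and worse counterexamples to \eqref{eq:Rips} from the offending points of $T(x,y)$. In the limit $x$ is equivalent to $z$, and $z$ to $y$, hence $x$ to $y$. So the limiting line from $x$ to $y$ follows a flat, and the offending points should have been deleted.

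To control a quasigeodesic, we apply \eqref{eq:Rips} to a fan of triangles inscribed in it. Each triangle costs an error of~$\delta$, while the quasigeodesic advances by $3\delta$ per triangle. It follows that the quasigeodesic passes near every point of $T(x,y)$.

\subsection{Historical background}

Relatively thin triangles go back to Kapovich--Leeb \cite{KL95}, and relative fellow travelling to Epstein \cite[Theorem~11.3.1]{ECHLPT92}. The original proof of Theorem~\ref{thm:Main} studies the distribution of curvature in disc diagrams. It passes through a quadratic divergence theorem and a long case analysis of convex hulls.

Hruska and Kleiner \cite{HK05,HK09} later treated spaces of any dimension with a geometric group action. They prove that isolated flats make every asymptotic cone tree-graded, and obtain properties (2) and~(3) from the theory of Dru\c{t}u--Sapir \cite{DS05}; see also \cite[Section~4]{Einstein}. That route requires a study of triangles with small angular deficit, of spaces of directions in the cones, and of the passage from the cones back to the space. The present proof omits all three.

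Several of our ingredients are borrowed, and are reproved here for completeness.
\begin{itemize}
\item Theorem~\ref{thm:Triplane} is due to Wise and appears in \cite[Section~5]{Hruska04}. The triangle used in Section~\ref{sec:Relative} is the one in \cite[Section~6]{Hruska04}.
\item Section~\ref{sec:Boundary} is, in statement and method, a condensed form of Hruska and Kleiner's work on flat sectors and the Tits boundary \cite[Lemmas 3.2.2, 3.2.3 and Proposition~5.2.1]{HK05}.
\item The closest precedent for the limiting arguments of Section~\ref{sec:Transition} is their proof that a geodesic between two flats passes near the shortest path joining them \cite[Section~3]{HK09}. The first case of Lemma~\ref{lem:Visibility} replaces a visibility statement that they credit to Ballmann and Hindawi.
\item Transition points come from \cite{Hruska10}, and \eqref{eq:Rips} is Sisto's \emph{relative Rips condition} \cite[Definition~3.11]{Sisto}. Sisto deduces analogues of Lemmas \ref{lem:Fan} and~\ref{lem:FlatsMorse} from this condition and further axioms, using a logarithmic estimate and an extremal argument \cite[Sections 4 and~5]{Sisto}.
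\end{itemize}
What we add is the direct proof of \eqref{eq:Rips} from the boundary, and the short passage from there to quasigeodesics in Section~\ref{sec:RFTP}. The latter needs no divergence estimate and no taming of quasigeodesics.

\subsection{Summary of the sections}

Section~\ref{sec:CAT0} contains background. Sections \ref{sec:Triplane} and~\ref{sec:Relative} define the three properties and prove $(2)\Rightarrow(1)$ and $(3)\Rightarrow(1)$. The cell structure and the dimension are not used after that. In Section~\ref{sec:Boundary} we study the equivalence relation at infinity, and in Section~\ref{sec:Transition} we prove \eqref{eq:Rips} and its companion for projections. Sections \ref{sec:RTT} and~\ref{sec:RFTP} prove $(1)\Rightarrow(2)$ and $(1)\Rightarrow(3)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background on $\CAT(0)$ spaces}\label{sec:CAT0}
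%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Throughout, $X$ is a proper $\CAT(0)$ space whose isometry group acts cocompactly. As in \cite{Hruska04}, a complex is called cocompact when its combinatorial isometries act cocompactly; it then has finitely many isometry types of cells. A \emph{flat} is an isometrically embedded copy of~$\E^2$, and a \emph{line} is one of~$\R$. We write $\nbd{A}{k}$ for the closed $k$--neighborhood of~$A$. The angle at $p$ between $x$ and $y$ is $\angle_p(x,y)$. It is at most the comparison angle $\cangle_p(x,y)$ \cite[II.1.7]{BH99}.

\begin{thm}[{Convexity; \cite[II.2.2--II.2.5]{BH99}}]\label{thm:Convexity}
Two segments whose corresponding endpoints are at most $k$ apart are at Hausdorff distance at most~$k$. If $C\subseteq X$ is nonempty, closed and convex, then $d(\cdot,C)$ is a convex function, and each $z\in X$ has a unique nearest point $q=\pi_C(z)$ in~$C$. Every point of $[q,z]$ projects to~$q$, and $\angle_q(z,w)\ge\pi/2$ if $z\ne q$ and $w\in C-\{q\}$.
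\end{thm}

Two lines are \emph{parallel} if they are at finite Hausdorff distance.

\begin{thm}[{Parallel lines; \cite[II.2.12--II.2.14]{BH99}}]\label{thm:Parallel}
A line contained in some neighborhood $\nbd{C}{k}$ of a closed convex set $C$ is parallel to a line in~$C$. Two parallel lines bound a flat strip. The union of all lines parallel to a given one is convex and splits isometrically as $Y\times\R$, where $Y$ is $\CAT(0)$ and the parallel lines are the sets $\{y\}\times\R$.
\end{thm}

The union $\overline X=X\cup\partial X$ of $X$ and its visual boundary is compact and metrizable in the cone topology \cite[Chapter~II.8]{BH99}. Let $[p,\xi]$ denote the ray from $p\in X$ to $\xi\in\partial X$. If $p_n\to p$ in $X$ and $x_n\to\xi$ in $\overline X$, then $[p_n,x_n]$ converges to $[p,\xi]$. Here and below, maps converge uniformly on bounded sets. The formula $\angle(\xi,\eta)=\sup_{p\in X}\angle_p(\xi,\eta)$ defines a metric on $\partial X$, but limits always refer to the cone topology.

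\begin{thm}[{Angles at infinity; \cite[II.9.2, II.9.5, II.9.8, II.9.9, II.9.16]{BH99}}]\label{thm:Angles}
Let $p\in X$ and $\xi,\eta\in\partial X$.
\begin{enumerate}
\item If $p_n\to p$ in $X$, and $\xi_n\to\xi$ and $\eta_n\to\eta$ in $\partial X$, then
\[
 \limsup\angle_{p_n}(\xi_n,\eta_n)\le\angle_p(\xi,\eta)
 \le\angle(\xi,\eta)\le\liminf\angle(\xi_n,\eta_n).
\]
\item The angle $\angle_x(\xi,\eta)$ does not decrease as $x$ moves out along $[p,\xi]$.
\item If $0<\angle_p(\xi,\eta)=\angle(\xi,\eta)<\pi$, then $[p,\xi]$ and $[p,\eta]$ bound an isometrically embedded Euclidean sector of that angle.
\item If $x_n,y_n\in X$ converge to $\xi,\eta$, then $\angle(\xi,\eta)\le\liminf\cangle_p(x_n,y_n)$.
\end{enumerate}
\end{thm}

\begin{thm}[{Links; \cite[I.7.39, II.5.2, II.5.6]{BH99}}]\label{thm:Links}
Suppose $X$ is a piecewise Euclidean $2$--complex with finitely many isometry types of cells. The germs of geodesics issuing from a point $x$ form a metric graph $\Lk(x)$ with no embedded circle shorter than~$2\pi$. The angle between two germs is the minimum of $\pi$ and their distance in $\Lk(x)$.
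\end{thm}

\begin{conv}[Recentering]
Suppose we are given a sequence of configurations in $X$, each with a marked point~$p_n$. To \emph{recenter at $p_n$} is to move the configurations by isometries so that the $p_n$ lie in one compact set, and then pass to a subsequence along which $p_n$ converges. We keep the same notation afterwards. By compactness, finitely many further sequences of points may be assumed to converge in~$\overline X$. By the Arzel\`a--Ascoli theorem, finitely many sequences of $1$--Lipschitz maps may be assumed to converge too, provided their domains exhaust $\R$ or $\E^2$ and they send the origin within a bounded distance of~$p_n$.
\end{conv}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Isolated flats and triplanes}\label{sec:Triplane}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{defn}\label{def:IFP}
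We say that $X$ has the \emph{Isolated Flats Property} if for each $k\ge0$ there is a positive number $\psi(k)$ with
\[
   \diam\bigl(\nbd{F}{k}\cap\nbd{F'}{k}\bigr)\le\psi(k)
\]
for all flats $F\ne F'$.
\end{defn}

A \emph{tripod} consists of three rays joined at their initial points, and a \emph{triplane} is the product of a tripod with~$\R$. We need one direction of Wise's Flat Triplane Theorem.

\begin{thm}[Wise]\label{thm:Triplane}
A proper, cocompact piecewise Euclidean $\CAT(0)$ $2$--complex $X$ without the Isolated Flats Property contains an isometrically embedded triplane.
\end{thm}

\begin{proof}
We first find flats $F\ne F'$ and a line $\ell\subset F$ that stays a bounded distance from~$F'$. By hypothesis there are $k>0$ and flats $F_n\ne F'_n$ whose $k$--neighborhoods meet in a set of diameter greater than $n^2+2k$. The closed convex planar set $C_n=F_n\cap\nbd{F'_n}{3k}$ then has nonempty interior and diameter greater than~$n^2$. If some $C_n$ contains a line, we have what we want.

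Otherwise the frontier of $C_n$ in $F_n$ is a convex curve of length greater than $n^2$ and total turning at most~$2\pi$. Among $n$ consecutive arcs of length $n$ on this curve, one turns by at most $2\pi/n$. Parametrize it by arclength as $\beta_n\colon[-n/2,n/2]\to F_n$. For $n>4$ we have
\[
  |s-t|\cos(2\pi/n)\le d\bigl(\beta_n(s),\beta_n(t)\bigr)\le|s-t|
  \quad\text{and}\quad d\bigl(\beta_n(t),F'_n\bigr)=3k .
\]
Recenter at $\beta_n(0)$, so that $F_n$ and $F'_n$ converge to flats $F$ and $F'$, and $\beta_n$ converges to a line $\ell\subset F$. This line is at constant distance $3k>0$ from~$F'$. In particular $F\ne F'$.

Let $Y\times\R$ be the union of the lines parallel to~$\ell$. By Theorem~\ref{thm:Parallel}, both $F$ and $F'$ are unions of such lines, so they project to distinct lines in~$Y$.

We claim that $Y$ is an $\R$--tree. As $Y$ is uniquely geodesic, it is enough to show that two nontrivial segments $\sigma,\sigma'\subset Y$ meeting only in a common endpoint $y$ make an angle $\pi$, so that their union is a geodesic \cite[II.1.15(5)]{BH99}. The strips $\sigma\times\R$ and $\sigma'\times\R$ meet only along $\{y\}\times\R$. In the link of the point $(y,0)$ of $X$ they therefore give two arcs of length $\pi$ that form an embedded circle. The directions of $\sigma$ and $\sigma'$ are antipodal on this circle. If an arc shorter than $\pi$ joined them, its union with half of the circle would contain a circle shorter than $2\pi$, contrary to Theorem~\ref{thm:Links}. This proves the claim.

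Two distinct lines in an $\R$--tree have at least three ends between them. Hence $Y$ contains a tripod, and $Y\times\R$ contains a triplane.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The relative properties imply isolated flats}\label{sec:Relative}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we recall the other two properties from \cite{Hruska04} and show that a triplane violates both.

\begin{defn}\label{def:RTT}
A geodesic triangle is \emph{$L$--thin} if every point of each side is within $L$ of one of the other sides. It is \emph{$L$--thin relative to a flat $F$} if every point of each side is within $L$ of $F$ or of one of the other sides. The \emph{Relatively Thin Triangle Property} asks for one constant $L$ such that every triangle is $L$--thin, or $L$--thin relative to some flat.
\end{defn}

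For $\lambda\ge1$ and $\epsilon\ge0$, a \emph{$(\lambda,\epsilon)$--quasigeodesic} is a map $\alpha\colon[0,a]\to X$, not necessarily continuous, such that for all $s$ and~$t$
\[
  |s-t|/\lambda-\epsilon\le d\bigl(\alpha(s),\alpha(t)\bigr)\le\lambda|s-t|+\epsilon .
\]

\begin{defn}\label{def:RFTP}
Maps $\alpha\colon[0,a]\to X$ and $\alpha'\colon[0,a']\to X$ \emph{$L$--fellow travel relative to flats} if, for some $n\ge0$, there are times
\begin{align*}
  0&=t_0\le s_0\le t_1\le s_1\le\dots\le t_n\le s_n=a,\\
  0&=t'_0\le s'_0\le t'_1\le s'_1\le\dots\le t'_n\le s'_n=a'
\end{align*}
with the following properties.
\begin{itemize}
\item For $0\le j\le n$, the sets $\alpha([t_j,s_j])$ and $\alpha'([t'_j,s'_j])$ are at Hausdorff distance at most~$L$.
\item For $1\le j\le n$, there is a flat whose $L$--neighborhood contains both $\alpha([s_{j-1},t_j])$ and $\alpha'([s'_{j-1},t'_j])$.
\end{itemize}
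The \emph{Relative Fellow Traveller Property} asks that this hold for any two $(\lambda,\epsilon)$--quasigeodesics with the same initial and terminal points, with $L$ depending only on $\lambda$, $\epsilon$ and~$X$.
\end{defn}

\begin{thm}\label{thm:Converse}
A proper, cocompact piecewise Euclidean $\CAT(0)$ $2$--complex $X$ with either of these two properties has the Isolated Flats Property.
\end{thm}

\begin{proof}
If not, then $X$ contains a triplane by Theorem~\ref{thm:Triplane}. Write $(u,v)_i$, with $v\ge0$, for the points of its $i$th half-plane, and put
\[
  x=(-2,1)_1,\qquad y=(2,1)_2,\qquad z=(0,1)_3,\qquad o=(0,0).
\]
Then $o$ is the midpoint of $[x,y]$, and
\[
  d(x,y)=2\sqrt5,\qquad d(z,x)=d(z,y)=\sqrt8,\qquad d(z,o)=1 .
\]
These four points do not embed isometrically in $\E^2$, where the last distance would have to be $\sqrt{8-5}$. The triangle $xyz$ has a right angle at $z$ and equal angles $\varphi\in(0,\pi/2)$ at $x$ and~$y$.

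Multiply all coordinates by $n$ to obtain $x_n,y_n,z_n,o_n$. By angle comparison, a point on a side of the triangle $x_ny_nz_n$ at distance $s$ from one of its endpoints is at least $s\sin\varphi$ from the other side through that endpoint. Also, the unit speed path $\alpha\colon[0,a]\to[x_n,z_n]\cup[z_n,y_n]$ is a $(\sqrt2,0)$--quasigeodesic, because of the right angle. Let $L$ be the constant of the assumed property, with $(\lambda,\epsilon)=(\sqrt2,0)$ in the case of fellow travelling. Put $E=(L+1)/\sin\varphi$, and take $n$ so large that all sides are longer than~$2E$.

We claim that the three vertices lie in $\nbd{F_n}{L+E}$ for some flat~$F_n$. Suppose first that triangles are relatively thin. A point of a side at distance at least $E$ from both of its endpoints is more than $L$ from the other sides. So all such points are within $L$ of one flat, and the claim follows. Suppose instead that $\alpha$ and $[x_n,y_n]$ $L$--fellow travel relative to flats. On the interval $J=[E,a-E]$ the path $\alpha$ is more than $L$ from $[x_n,y_n]$. Thus $J$ misses every $[t_j,s_j]$, and so lies in a single $[s_{j-1},t_j]$. Then $\alpha(J)$ is within $L$ of one flat, and again the claim follows.

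By convexity $o_n$ also lies in $\nbd{F_n}{L+E}$. Projecting the four points to $F_n$ changes their mutual distances by at most $2(L+E)$. Rescale $F_n$ by $1/n$ and take a limit. The result is an isometric embedding of $\{x,y,z,o\}$ in $\E^2$, a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Flats and the boundary at infinity}\label{sec:Boundary}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{conv}\label{conv:Standing}
For the rest of the article, $X$ is any proper, cocompact $\CAT(0)$ space with the Isolated Flats Property.
\end{conv}

For a flat $F$, let $\partial F\subseteq\partial X$ be the set of endpoints of rays that stay a bounded distance from~$F$. If $q\in F$ and $\xi\in\partial F$, then $[q,\xi]\subset F$, since $d(\cdot,F)$ is convex and bounded on this ray and vanishes at~$q$. Write $\xi\sim\eta$ if $\xi=\eta$ or if $\xi,\eta\in\partial F$ for some flat~$F$. By the Isolated Flats Property, distinct flats have disjoint boundaries. Hence $\sim$ is an equivalence relation on $\partial X$, and each $\partial F$ is an equivalence class. The goal of this section is the following result.

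\begin{prop}[Hruska--Kleiner]\label{prop:Tits}
If $\xi,\eta\in\partial X$ and $\angle(\xi,\eta)<\pi$, then $\xi\sim\eta$.
\end{prop}

We first show that wide Euclidean regions lie near flats.

\begin{lem}\label{lem:Core}
There is a constant $R\ge1$ with the following property. Let $f\colon S\to X$ be an isometric embedding of a convex set $S\subseteq\E^2$, and let $S_R$ be the set of centers of closed $R$--discs contained in~$S$. If $S_R$ is nonempty, then $f(S_R)\subseteq\nbd{F}{1}$ for some flat~$F$.
\end{lem}

\begin{proof}
Put $K=\psi(1)+1$. There is an $R\ge K$ such that, for every Euclidean $R$--disc isometrically embedded in $X$, the concentric $K$--disc lies in the $1$--neighborhood of a flat. Otherwise, take counterexamples with radii tending to infinity and recenter at their centers. They converge to a flat, and their concentric $K$--discs eventually lie within $1$ of it, a contradiction.

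For each $u\in S_R$, choose a flat $F(u)$ whose $1$--neighborhood contains the image of the $K$--disc about~$u$. If $d(u,v)\le1$, the $K$--discs about $u$ and $v$ overlap in a set of diameter at least $2K-1>\psi(1)$, so $F(u)=F(v)$. Since $S_R$ is convex, $F(u)$ does not depend on~$u$.
\end{proof}

We fix this constant $R$ from now on.

\begin{cor}\label{cor:Lines}
A line $\ell$ with both endpoints in $\partial F$ lies in $\nbd{F}{2R}$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:Parallel}, a flat strip joins $\ell$ to a line in~$F$. We may assume that its width exceeds~$2R$. By Lemma~\ref{lem:Core}, the line of the strip at distance $R$ from $\ell$ lies in $\nbd{F'}{1}$ for some flat~$F'$. That line is also a bounded distance from $F$, so $F'=F$. Hence $\ell\subseteq\nbd{F}{R+1}\subseteq\nbd{F}{2R}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Tits}]
We may assume that $\theta=\angle(\xi,\eta)$ is positive. Put $k=2+R/\sin(\theta/2)$. If $S$ is a Euclidean sector of angle $\theta$, then $S_R$ is a translate of $S$ by a distance $R/\sin(\theta/2)$. So by Lemma~\ref{lem:Core}, every such sector in $X$ lies within $k-1$ of a flat.

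For $x\in X$, let $V(x)$ be the union of the initial segments of $[x,\xi]$ and $[x,\eta]$ of length $\psi(k)+2$. We claim that there is a $\theta'<\theta$ such that, whenever $\angle_x(\xi,\eta)>\theta'$, the set $V(x)$ lies within $k$ of some flat~$F(x)$.

If not, there are points $x_n$ with $\angle_{x_n}(\xi,\eta)\to\theta$ for which no such flat exists. Recenter at $x_n$, so that the translates of the triples $(x_n,\xi,\eta)$ converge to a triple $(x',\xi',\eta')$. Theorem~\ref{thm:Angles}(1) gives
\[
  \theta\le\angle_{x'}(\xi',\eta')\le\angle(\xi',\eta')\le\theta .
\]
By Theorem~\ref{thm:Angles}(3), the rays $[x',\xi']$ and $[x',\eta']$ bound a sector of angle $\theta$, so they lie within $k-1$ of a flat. For large $n$ the translate of $V(x_n)$ lies within $k$ of that flat. This contradiction proves the claim.

Now choose $p$ with $\angle_p(\xi,\eta)>\theta'$. By Theorem~\ref{thm:Angles}(2), the flat $F(x)$ is defined for every $x\in[p,\xi]\cup[p,\eta]$. If $x$ and $y$ lie on one of these rays and $d(x,y)\le1$, then $V(x)\cap V(y)$ contains a segment of length $\psi(k)+1$, so $F(x)=F(y)$. Thus both rays lie within $k$ of $F(p)$, and $\xi\sim\eta$.
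\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Transition points}\label{sec:Transition}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Put $\rho=2R+1$. By convexity, a segment $[x,y]$ meets the $\rho$--neighborhood of a flat $F$ in a closed subsegment, possibly empty.

\begin{defn}
A point of $[x,y]\cap\nbd{F}{\rho}$ is \emph{deep in $F$} if it is more than $\psi(\rho)$ from both ends of that subsegment. A point of $[x,y]$ that is deep in no flat is a \emph{transition point}. The set of transition points is denoted $T(x,y)$.
\end{defn}

The points deep in a given flat form an open interval. By the Isolated Flats Property, the intervals belonging to distinct flats are disjoint. Thus $T(x,y)=T(y,x)$ is a compact set containing $x$ and $y$, and the construction commutes with isometries. A connected set covered by disjoint open intervals lies in one of them, which gives the next lemma.

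\begin{lem}\label{lem:Gap}
If a nontrivial subsegment of $[x,y]$ has no point of $T(x,y)$ in its interior, then it lies in $\nbd{F}{\rho}$ for some flat~$F$. \qed
\end{lem}

The main results of this section are the following two propositions.

\begin{prop}[Relative Rips condition]\label{prop:Rips}
There is a constant $\delta>0$ such that $T(x,y)\subseteq\mathcal{N}_\delta\bigl(T(x,z)\cup T(z,y)\bigr)$ for all $x,y,z\in X$.
\end{prop}

\begin{prop}[Projections]\label{prop:Projection}
For each $k\ge0$ there is a constant $r(k)$ such that
\[
   d\bigl(\pi_F(z),T(z,w)\bigr)\le r(k)
\]
for every flat $F$, every $z\in X$ and every $w\in\nbd{F}{k}$.
\end{prop}

Their proofs use two lemmas about limits of segments.

\begin{lem}\label{lem:Stable}
Let $F_n$ be flats, and suppose that segments $c_n\subset\nbd{F_n}{k}$ converge to a ray or a line~$c$. Then $F_n$ is eventually equal to a fixed flat $F$, and $c\subset\nbd{F}{k}$.
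\end{lem}

\begin{proof}
Fix a subsegment of $c$ longer than $\psi(k+1)$. It lies in $\nbd{F_n}{k+1}$ for all large $n$, so these flats coincide. The last assertion holds because $\nbd{F}{k}$ is closed.
\end{proof}

\begin{lem}\label{lem:Visibility}
Suppose that $x_n\to\xi$ and $y_n\to\eta$ in $\overline X$, and that $d\bigl(p,T(x_n,y_n)\bigr)\to\infty$ for some $p\in X$. Then $\xi,\eta\in\partial X$ and $\xi\sim\eta$.
\end{lem}

\begin{proof}
The limits lie in $\partial X$ because $x_n,y_n\in T(x_n,y_n)$. Let $m_n$ be the point of $[x_n,y_n]$ nearest to $p$, and pass to a subsequence so that $m_n\to\mu\in\overline X$.

\textbf{Case 1.} Suppose $\mu\in\partial X$. For large $n$, either $m_n=x_n$ or $\cangle_{m_n}(p,x_n)\ge\pi/2$, by Theorem~\ref{thm:Convexity}. Either way $\cangle_p(x_n,m_n)\le\pi/2$. So $\angle(\xi,\mu)\le\pi/2$ by Theorem~\ref{thm:Angles}(4), and $\xi\sim\mu$ by Proposition~\ref{prop:Tits}. In the same way $\mu\sim\eta$.

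\textbf{Case 2.} Suppose $\mu\in X$. Then $r_n=d\bigl(m_n,T(x_n,y_n)\bigr)$ tends to infinity. By Lemma~\ref{lem:Gap}, the subsegment of $[x_n,y_n]$ with midpoint $m_n$ and length $2r_n$ lies within $\rho$ of a flat. These subsegments converge to a line with endpoints $\xi$ and~$\eta$. By Lemma~\ref{lem:Stable} this line lies within $\rho$ of a flat, so $\xi\sim\eta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Rips}]
Suppose instead that there are points $p_n\in T(x_n,y_n)$ whose distance from $T(x_n,z_n)\cup T(z_n,y_n)$ tends to infinity. Recenter at $p_n$, so that $p_n,x_n,y_n,z_n$ converge to $p,\xi,\eta,\zeta$. By Lemma~\ref{lem:Visibility}, the last three points lie in $\partial X$ and $\xi\sim\zeta\sim\eta$.

The segments $[x_n,y_n]$ converge to a line through $p$ with endpoints $\xi$ and~$\eta$. These endpoints are distinct and equivalent, so they lie in $\partial F$ for some flat~$F$. By Corollary~\ref{cor:Lines} the line lies in $\nbd{F}{\rho-1}$. Hence, for large $n$, the subsegment of $[x_n,y_n]$ extending a distance $\psi(\rho)+1$ on each side of $p_n$ lies in $\nbd{F}{\rho}$. Then $p_n$ is deep in $F$, a contradiction.
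\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Projection}]
Suppose instead that there are flats $F_n$ and points $z_n\in X$ and $w_n\in\nbd{F_n}{k}$ such that the distance from $q_n=\pi_{F_n}(z_n)$ to $T(z_n,w_n)$ tends to infinity. Recenter at $q_n$, so that $q_n,z_n,w_n$ converge to $q,\zeta,\omega$. By Lemma~\ref{lem:Visibility}, we have $\zeta,\omega\in\partial X$ and $\zeta\sim\omega$.

The segments $[q_n,w_n]\subset\nbd{F_n}{k}$ converge to $[q,\omega]$. By Lemma~\ref{lem:Stable}, $F_n$ is eventually a fixed flat $F$, with $q\in F$ and $\omega\in\partial F$. Therefore $\zeta\in\partial F$, and so $[q,\zeta]\subset F$. On the other hand, $d(u,F)=d(u,q_n)$ for all $u\in[q_n,z_n]$ when $n$ is large. In the limit $d(u,F)=d(u,q)$ for all $u\in[q,\zeta]$, a contradiction.
\end{proof}

We fix $\delta$ and the function $r$ from now on.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
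\section{Isolated flats imply relatively thin triangles}\label{sec:RTT}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Proposition~\ref{prop:Rips} produces a flat along the fat part of one side of a triangle. Proposition~\ref{prop:Projection} shows that the same flat serves for the other two sides.

\begin{thm}\label{thm:RTT}
The space $X$ has the Relatively Thin Triangle Property.
\end{thm}

\begin{proof}
Consider a triangle with vertices $x,y,z$. Travelling from $x$ to $y$, let $u$ be the last point of $[x,y]$ within $\delta$ of $[x,z]$, and let $v$ be the first point of $[u,y]$ within $\delta$ of $[y,z]$. Choose $u'\in[x,z]$ and $v'\in[y,z]$ within $\delta$ of $u$ and $v$ respectively. By convexity, $[x,u]$ and $[x,u']$ are at Hausdorff distance at most $\delta$, and so are $[y,v]$ and $[y,v']$. It remains to account for $[u,v]$, $[u',z]$ and $[v',z]$.

If $u=v$, then $[u',z]$ and $[v',z]$ are at Hausdorff distance at most $2\delta$, and the triangle is $2\delta$--thin.

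If $u\ne v$, then the points strictly between them are more than $\delta$ from both other sides. By Proposition~\ref{prop:Rips} none of them is in $T(x,y)$, so Lemma~\ref{lem:Gap} gives a flat $F$ with $[u,v]\subset\nbd{F}{\rho}$. Put $k=\rho+\delta$, so that $u',v'\in\nbd{F}{k}$. By Proposition~\ref{prop:Projection}, there are points $u''\in[u',z]$ and $v''\in[v',z]$ within $r(k)$ of $\pi_F(z)$. By convexity, $[u',u'']$ and $[v',v'']$ lie within $k+r(k)$ of $F$, while $[u'',z]$ and $[v'',z]$ are at Hausdorff distance at most $2r(k)$. So the triangle is thin relative to~$F$.

In both cases the constant $L=2k+2r(k)$ suffices.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Isolated flats imply relative fellow travelling}\label{sec:RFTP}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we prove the last implication of Theorem~\ref{thm:Main}.

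\begin{thm}\label{thm:RFTP}
The space $X$ has the Relative Fellow Traveller Property.
\end{thm}

Fix $\lambda$ and $\epsilon$. Below, ``quasigeodesic'' means $(\lambda,\epsilon)$--quasigeodesic, and constants depend only on $\lambda$, $\epsilon$ and~$X$. For $k\ge0$ put $k^*=k+\lambda^2(2k+\epsilon)+\epsilon$. If a quasigeodesic $\alpha$ is within $k$ of a point $q$ at times $s\le s'$, then $s'-s\le\lambda(2k+\epsilon)$. Hence
\begin{equation}\label{eq:Return}
  \alpha(s),\alpha(s')\in\nbd{q}{k}
  \quad\Longrightarrow\quad
  \alpha\bigl([s,s']\bigr)\subseteq\nbd{q}{k^*}. \tag{$**$}
\end{equation}

\begin{lem}\label{lem:Fan}
There is a constant $B$ such that, for every quasigeodesic $\alpha\colon[0,a]\to X$ from $x$ to $y$ and every $p\in T(x,y)$, some point $\alpha(t)$ is within $B$ of~$p$.
\end{lem}

\begin{proof}
Put $M=3\lambda\delta$ and $m=\lfloor a/M\rfloor$. Let $z_j=\alpha(jM)$ for $0\le j\le m$, and let $z_{m+1}=y$. Among $z_0,\dots,z_m$, let $z_i$ be closest to~$p$. We claim that for some $j\in\{0,\dots,m\}$,
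\[
   d\bigl(p,[z_j,z_{j+1}]\bigr)\le\bigl(|j-i|+2\bigr)\delta .
\]
By Proposition~\ref{prop:Rips}, the point $p$ is within $\delta$ of $T(z_i,y)$ or of $T(x,z_i)$. In the first case, apply the inclusions
\[
   T(z_j,y)\subseteq\mathcal{N}_\delta\bigl([z_j,z_{j+1}]\cup T(z_{j+1},y)\bigr)
\]
for $j=i,i+1,\dots$ until we land on a segment $[z_j,z_{j+1}]$. This happens by $j=m$ at the latest, after $j-i+2$ moves of length at most $\delta$ in all. In the second case, if $i=0$ then $T(x,z_i)=\{z_0\}$ and we take $j=0$. If $i>0$, apply
\[
   T(x,z_{j+1})\subseteq\mathcal{N}_\delta\bigl(T(x,z_j)\cup[z_j,z_{j+1}]\bigr)
\]
for $j=i-1,i-2,\dots$ in the same way. We land on $[z_j,z_{j+1}]$ by $j=0$ at the latest, after $i-j+1$ moves in all. This proves the claim.

Since $d(z_j,z_{j+1})\le\lambda M+\epsilon$, the claim gives
\[
   d(p,z_j)\le\delta|j-i|+c,\qquad\text{where } c=2\delta+\lambda M+\epsilon .
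\]
The lower quasigeodesic bound and the choice of $z_i$ now yield
\[
   3\delta|j-i|-\epsilon\le d(z_i,z_j)\le2\,d(p,z_j)\le2\delta|j-i|+2c .
\]
Thus $\delta|j-i|\le2c+\epsilon$, and so $d(p,z_j)\le3c+\epsilon$. Take $B=3c+\epsilon$.
\end{proof}

\begin{lem}\label{lem:FlatsMorse}
If the endpoints of a quasigeodesic $\alpha$ are within $k$ of a flat $F$, then all of $\alpha$ is within $\bigl(r(k)+B\bigr)^*$ of~$F$.
\end{lem}

\begin{proof}
Let $\alpha$ run from $x$ to $y$, let $z=\alpha(t)$, and let $q=\pi_F(z)$. By Proposition~\ref{prop:Projection}, both $T(x,z)$ and $T(z,y)$ come within $r(k)$ of~$q$. Apply Lemma~\ref{lem:Fan} to the parts of $\alpha$ before and after time~$t$. This gives times $s\le t\le s'$ at which $\alpha$ is within $r(k)+B$ of~$q$. Now use \eqref{eq:Return}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:RFTP}]
Let $\alpha\colon[0,a]\to X$ and $\alpha'\colon[0,a']\to X$ be quasigeodesics from $x$ to~$y$. We choose transition points of $[x,y]$, show that both quasigeodesics visit them in order, and read off the partitions. Put $C=B+\delta$ and $D=C+\delta+1$.

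Let $p_0=x$, and suppose $p_i$ has been chosen. If $d(p_i,y)\le D$, put $p_{i+1}=y$ and stop. Otherwise let $p_{i+1}$ be the first point of $T(x,y)$ on $[p_i,y]$ at distance at least $D$ from~$p_i$. The process ends at some $p_m=y$. Call step $i$ \emph{short} if $d(p_i,p_{i+1})\le D$, and \emph{long} otherwise. In a long step, Lemma~\ref{lem:Gap} applies to what remains of $[p_i,p_{i+1}]$ after an initial segment of length $D$ is removed. So there is a flat $F_i$ with $p_i,p_{i+1}\in\nbd{F_i}{D+\rho}$.

Next we find times $0=\tau_0\le\tau_1\le\dots\le\tau_m=a$ with $d\bigl(\alpha(\tau_i),p_i\bigr)\le C$. The inequality is trivial for $i=0$ and $i=m$. Suppose $\tau_i$ has been found and $i+1<m$, and let $w=\alpha(\tau_i)$. Every point of $[x,w]$ is within $d(x,p_i)+C$ of $x$, whereas $d(x,p_{i+1})\ge d(x,p_i)+D$. Hence $p_{i+1}$ is more than $\delta$ from $[x,w]$. By Proposition~\ref{prop:Rips} it is within $\delta$ of $T(w,y)$. Lemma~\ref{lem:Fan}, applied to the restriction of $\alpha$ to $[\tau_i,a]$, now provides~$\tau_{i+1}$. Choose times $\tau'_i$ for $\alpha'$ in the same way.

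Consider the pieces $\alpha([\tau_i,\tau_{i+1}])$ and $\alpha'([\tau'_i,\tau'_{i+1}])$. If step $i$ is short, their endpoints are within $C+D$ of~$p_i$. By \eqref{eq:Return}, the pieces are then at Hausdorff distance at most
\[
   L_1=2(C+D)^* .
\]
If step $i$ is long, their endpoints are within $C+D+\rho$ of~$F_i$. By Lemma~\ref{lem:FlatsMorse}, both pieces then lie in $\nbd{F_i}{L_2}$, where
\[
   L_2=\bigl(r(C+D+\rho)+B\bigr)^* .
\]

Take the intervals $[s_{j-1},t_j]$ of Definition~\ref{def:RFTP} to be the intervals $[\tau_i,\tau_{i+1}]$ of the long steps, in order, and do the same for~$\alpha'$. Each remaining pair $[t_j,s_j]$, $[t'_j,s'_j]$ either comes from one run of short steps, or is a pair of single times $\tau_i$,~$\tau'_i$. In the latter case $d\bigl(\alpha(\tau_i),\alpha'(\tau'_i)\bigr)\le2C\le L_1$. So in both cases the images are at Hausdorff distance at most~$L_1$. Therefore $\alpha$ and $\alpha'$ $L$--fellow travel relative to flats, with $L=\max\{L_1,L_2\}$.
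\end{proof}

Theorems \ref{thm:Converse}, \ref{thm:RTT} and~\ref{thm:RFTP} together prove Theorem~\ref{thm:Main}.

\end{document}
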